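\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}

\title{The Cost of Exact Constraints in Neural-ODEs:\\ Optimal Width for Arbitrarily Placed Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The one-hidden-layer velocity field of a Neural-ODE remains a universal approximator when finitely many of its values are prescribed exactly. We determine how wide such a network must be. Let the target field on the unit ball of $\R^n$ have Barron norm of order $s$ less than $V$, and let the activation be the sigmoid, $\tanh$, GELU, or a power of ReLU. We show that any $N$ linear constraints, such as values and Jacobians at arbitrary points, can be met exactly by a network of any width $m>N$ and path norm at most $V$. Its uniform error in the derivatives of order $r\le s$ is $O(V(m-N)^{-\alpha_r})$, where $\alpha_r=\frac12+\frac{2(s-r)+1}{2n}$, with a constant independent of the number and position of the constraints. We also prove matching lower bounds, with no logarithmic gap. The width needed for accuracy $\varepsilon$ with $C$ prescribed values is therefore of order $C+(V/\varepsilon)^{1/\alpha_r}$, for every configuration of the points. For powers of ReLU the lower bound holds against networks with arbitrary weights, which answers a question of Siegel on unconstrained approximation. The upper bound rests on a pruning theorem, valid in every normed space, in which each constraint costs one additional term.
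\end{abstract}

\section{Introduction}

A Neural-ODE \cite{chen} represents the right-hand side of a differential equation by a neural network. When some equilibria of the modelled system are known, it is natural to require that the network reproduce them exactly. Pacifico et al.\ \cite{pacifico} parametrized the networks with $C$ prescribed values and proved that they are dense among the continuous fields with those values. Their proof approximates the target to within $\varepsilon/(1+\Lambda_K)$ and then adds $C$ correction neurons, where $\Lambda_K$ is a Lebesgue constant depending on the points. It bounds neither the width nor the weights, and it does not control derivatives. Earlier results on simultaneous interpolation and approximation include \cite{cao,constantinescu}.

Without constraints, much more is known. The dimension-free rate of Barron \cite{barron} was refined by Makovoz \cite{makovoz} and by Siegel and Xu \cite{siegelxu}. Building on Matou\v sek \cite{matousek}, Siegel \cite{siegel} proved the uniform rate $m^{-\alpha_r}$ for the activation $t_+^s$ on its variation space. For networks with arbitrary weights he obtained the $L^2$ lower bound $(m\log m)^{-\alpha_0}$, and asked whether the logarithm can be removed. Lower bounds without logarithms are known for zonoids, where the domain is a whole sphere \cite{blm}, and under separation conditions on the hidden parameters \cite{liumaoxu}.

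The work closest to our upper bound is that of Li \cite{li}, who sparsifies measures on a sphere to $m$ atoms while integrating a given space of functions exactly. That space must have dimension at most $c_nm$, for a constant $c_n$ coming from Rothvoss's partial colouring theorem \cite{rothvoss}. The subspace version of that theorem in \cite{rr2} likewise confines the constraints to a fixed fraction of the variables. Vector balancing was linked to sparse convex approximation in \cite{rr}. Sparse approximation has also been bounded by entropy numbers through greedy algorithms, in Hilbert spaces \cite{lisiegel} and, up to a logarithm, in $L^p$ for $2<p<\infty$ \cite{lizhang}. These greedy results do not preserve constraints.

To our knowledge, the width required by exact pointwise constraints has not been determined. This paper determines it up to constant factors. Theorem~\ref{thm:upper} shows that $N$ constraints cost at most $N$ neurons, wherever they are placed and however large $N$ is compared with the remaining width. The weights do not grow, and the feature matrix keeps the full rank needed in \cite{pacifico}. Theorem~\ref{thm:lower} shows that the resulting bound is sharp, and removes the logarithm in Siegel's question. The main new ingredients are a partial colouring lemma for arbitrary polytopes and a test function that annihilates any $m$ given ReLU neurons.

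Section~\ref{sec:problem} fixes the setting and Section~\ref{sec:main} presents the two theorems. Section~\ref{sec:planting} draws the consequences for Neural-ODEs with planted fixed points. The supporting arguments are in the appendices.

\section{Stating the problem}\label{sec:problem}

Let $K$ be the closed unit ball of $\R^n$, $n\ge1$; other balls reduce to it by rescaling. We denote by $\mathcal N_m$ the class of networks
\[
H(x)=A\sigma(Bx+b)=\sum_{i=1}^m a_i\,\sigma(w_i\cdot x+b_i),\qquad a_i,w_i\in\R^n,\quad b_i\in\R .
\]
The Euclidean norm is $|\cdot|$, and $\|D^rf\|_p=\max_{|\beta|=r}\|\partial^\beta f\|_{L^p(K)}$.

A continuous activation $\sigma$ has \emph{order} $s\in\{0,1,\dots\}$ if its distributional derivative $\nu=\sigma^{(s+1)}$ is a nonzero finite signed measure. The upper bound holds for all such activations. The lower bounds concern two subclasses:
\begin{itemize}
\item[(P)] $\sigma(t)=t_+^s$ with $s\ge1$, which includes ReLU;
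\item[(S)] $\sigma^{(s+1)}$ and $\sigma^{(s+2)}$ are integrable functions. This includes the sigmoid and $\tanh$ for every $s\ge0$, and GELU, softplus and SiLU for every $s\ge1$.
\end{itemize}

We measure the weights by the path norm, or \emph{cost},
\[
V_s(H)=\sum_{i}|a_i|\,(1+|w_i|+|b_i|)^s .
\]
The Barron norm $\|F\|_{\mathcal B_s}$ is the infimum of those $V$ for which $F$ is a limit in $W^{s,\infty}(K)$ of networks, of any width, with cost at most $V$. Norms of this kind are standard \cite{barron,siegelxu,lilu}. Every sufficiently smooth field has finite norm (Lemma~\ref{lem:smooth}).

Let $X$ be the closure of all networks in $W^{s,\infty}(K)$. A \emph{system of $N$ constraints} is a continuous linear map $L:X\to\R^N$. The values at distinct points $\bar x^{(1)},\dots,\bar x^{(C)}\in K$ form such a system, with $N=nC$. If $s\ge1$ and $\sigma\in C^1$, the values and Jacobians form one with $N=(n+n^2)C$. As in \cite{pacifico}, the feature matrix is
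\[
S=\big[\sigma(B\bar x^{(1)}+b),\dots,\sigma(B\bar x^{(C)}+b)\big]\in\R^{m\times C}.
\]
We use \cite[Lemma~1]{pacifico}: for continuous nonpolynomial $\sigma$, the vectors $(\sigma(w\cdot\bar x^{(l)}+b))_{l\le C}$ span $\R^C$ as $(w,b)$ varies.

The question is how well $F$ can be approximated by $H\in\mathcal N_m$ subject to $LH=LF$. The answer involves the exponents
\[
\alpha_r=\frac12+\frac{2(s-r)+1}{2n},\qquad r=0,\dots,s .
\]
Unless stated otherwise, $c$ is a positive constant that depends only on $n,s,\sigma$ and may change from line to line.

\section{Optimal approximation under exact constraints}\label{sec:main}

\subsection{The upper bound}

\begin{theorem}[One neuron per constraint]\label{thm:upper}
Let $\sigma$ have order $s$, let $\|F\|_{\mathcal B_s}<V$, and let $L$ be any system of $N\ge0$ constraints. For every $m>N$ there is $H\in\mathcal N_m$ such that
\[
LH=LF,\qquad V_s(H)\le V,\qquad \|D^r(F-H)\|_\infty\le c\,V\,(m-N)^{-\alpha_r}\quad(r=0,\dots,s).
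\]
The constant $c$ does not depend on $L$ or $N$. If $nC$ of the constraints are the values at $C$ distinct points, then $H$ can also be chosen with $\operatorname{rank}S=C$.
\end{theorem}

The proof imposes the constraints on a very wide network and then deletes neurons. The deletion step uses nothing specific to networks. For vectors $g_1,\dots,g_M$ and a probability vector $t\in\R^M$, put
\[
Z_t=\Big\{\sum_i z_it_ig_i:\ |z_i|\le1\Big\}.
\]

\begin{proposition}[Pruning under linear constraints]\label{prop:prune}
Let $g_1,\dots,g_M$ lie in a normed space, let $L$ be a linear map from that space to $\R^N$, and let $k\ge1$ be an integer. Let $(\varepsilon_d)_{d\ge k}$ be a nonincreasing positive sequence such that every $Z_t$ is covered by $2^d$ balls of radius $\varepsilon_d$. Then for every probability vector $t$ there is a probability vector $t'$, with support $I$, such that
\begin{gather*}
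L\sum_it'_ig_i=L\sum_it_ig_i,\qquad |I|\le k+\dim\operatorname{span}\{Lg_i:i\in I\}\le k+N,\\
\Big\|\sum_i(t_i'-t_i)g_i\Big\|\le768\sum_{j\ge0}\varepsilon_{2^jk}.
\end{gather*}
\end{proposition}

\begin{proof}
For a probability vector $t$ with support $I$, let
\[
E(t)=\Big\{z\in\R^I:\ \sum_iz_it_i=0,\ \ \sum_iz_it_iLg_i=0\Big\},\qquad d=\dim E(t).
\]
Then $|I|\le d+1+\dim\operatorname{span}\{Lg_i:i\in I\}$, so we may stop when $d<k$.

Suppose $d\ge k$. The set $P=E(t)\cap[-1,1]^I$ is a symmetric polytope of dimension $d$. For the seminorm $\|z\|=\|\sum_i z_it_ig_i\|$, it is covered by $2^d$ closed convex sets of diameter at most $2\varepsilon_d$. Lemma~\ref{lem:face}, proved in Appendix~\ref{app:face}, gives a point $z$ on a face of dimension at most $d/2$ with $\|z\|\le256\,\varepsilon_d$.

Let $I_\pm=\{i:z_i=\pm1\}$. The smallest face containing $z$ is parallel to the subspace of $E(t)$ on which the coordinates in $I_+\cup I_-$ vanish. These coordinates, viewed as functionals on $E(t)$, therefore have rank at least $d/2$. After replacing $z$ by $-z$ if necessary, those in $I_-$ have rank at least $d/4$.

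Set $\tilde t_i=t_i(1+z_i)$. This is a probability vector with support $I\setminus I_-$. It gives the same value of $L$, and it moves the convex combination by at most $256\,\varepsilon_d$. Multiplying the $i$-th coordinate by $1+z_i$ identifies $E(\tilde t)$ with $\{y\in E(t):y_i=0\text{ for }i\in I_-\}$. Hence $\dim E(\tilde t)\le3d/4$.

Repeat this step until $d<k$. Read backwards, the dimensions at which a step was taken satisfy $d_j\ge(4/3)^jk\ge2^{\lfloor j/3\rfloor}k$ for $j=0,1,\dots$ Summing the errors proves the estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $k=m-N$ and $\|f\|_*=\max_{r\le s}k^{\alpha_r}\|D^rf\|_\infty$.

\emph{An exact network of uncontrolled width.} This is the correction step of \cite{pacifico}. Choose networks $G_j\to F$ with cost at most $V'<V$. Fix finitely many neurons whose images under $L$ form a basis of the image of all networks. This image is closed, so it contains $LF$. Since $L(F-G_j)\to0$, adding to $G_j$ a combination of the fixed neurons with coefficients tending to zero makes the constraints exact. For large $j$ we obtain a network $G$ with
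\[
LG=LF,\qquad V_s(G)\le V,\qquad\|F-G\|_*\le V .
\]

\emph{Pruning.} Write $G=V_s(G)\sum_it_ig_i$, where $t$ is a probability vector and
\begin{equation}\label{eq:atoms}
g_i(x)=\frac{e_i\,\sigma(w_i\cdot x+b_i)}{(1+|w_i|+|b_i|)^s},\qquad|e_i|=1 .
\end{equation}
Since $\alpha_r\ge1/2$, Lemma~\ref{lem:cover} of Appendix~\ref{app:cover} allows us to take $\varepsilon_d=c(k/d)^{1/2}$ for $d\ge k$, in the norm $\|\cdot\|_*$. Proposition~\ref{prop:prune} then gives $H=V_s(G)\sum_{i\in I}t'_ig_i$ with $|I|\le m$, $LH=LF$, $V_s(H)\le V$ and $\|G-H\|_*\le cV$. Thus $\|F-H\|_*\le cV$, which is the error estimate.

\emph{Rank.} Let $\varrho$ be the rank of the feature matrix of the neurons in $I$. Their values at the $C$ points span a space of dimension at most $n\varrho$, so
\[
|I|\le k+n\varrho+(N-nC)=m-n(C-\varrho).
\]
An activation of order $s$ is not a polynomial. By \cite[Lemma~1]{pacifico}, we can raise the rank to $C$ by appending $C-\varrho$ neurons with zero output weights. This changes neither the field nor its cost, and the width remains at most $m$.
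\end{proof}

The position of the points affects only the width of $G$, and the pruning estimate does not depend on that width. This is why no Lebesgue constant appears.

\subsection{The lower bounds}

\begin{theorem}[Sharpness]\label{thm:lower}
Let $\sigma$ be of type \textup{(P)} or \textup{(S)}, and let $0\le r\le s$.
\begin{itemize}
\item[(i)] For every $m\ge1$ there is a field $F$ with $\|F\|_{\mathcal B_s}<1$ such that
\[
\|D^r(F-H)\|_2\ge c\,m^{-\alpha_r}.
\]
For type \textup{(P)} this holds for all $H\in\mathcal N_m$. For type \textup{(S)} it holds for all $H\in\mathcal N_m$ with $V_s(H)\le V'$, where $V'$ is any number fixed in advance, on which $c$ may depend.
\item[(ii)] For any $C$ distinct points of $K$ there is a field $F$ with $\|F\|_{\mathcal B_s}<1$ whose values at these points are matched by no network of width $m<C/3$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is proved in Appendix~\ref{app:lower}. For (ii), note that $\sigma$ is locally Lipschitz. The value vectors of networks of width $m$ form a locally Lipschitz image of $\R^{(2n+1)m}$ in $\R^{nC}$. If $m<C/3$, then $(2n+1)m<nC$ and this image has measure zero. By \cite[Lemma~1]{pacifico}, the value vectors of networks of cost less than $1$ fill a neighbourhood of the origin.
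\end{proof}

The two theorems, with $V'=1$ and a rescaling, give the order of the optimal width.

\begin{corollary}[Optimal width]\label{cor:width}
Let $\sigma$ be of type \textup{(P)} or \textup{(S)}. Fix $0\le r\le s$, numbers $V,\varepsilon>0$, and any $C\ge1$ distinct points of $K$. Let $m^*$ be the least width for which every $F$ with $\|F\|_{\mathcal B_s}<V$ admits a network $H$ of cost at most $V$ that agrees with $F$ at the points and satisfies $\|D^r(F-H)\|_\infty\le\varepsilon$. Then
\[
c^{-1}\big(C+(V/\varepsilon)^{1/\alpha_r}\big)\le m^*\le nC+1+c\,(V/\varepsilon)^{1/\alpha_r}.
\]
\end{corollary}

\begin{remark}[Siegel's question]
For type (P), the target in Appendix~\ref{app:lower} is a combination of functions $(u\cdot x-b)_+^s$, with $|u|=1$ and $|b|\le1/2$, whose coefficients have bounded $\ell^1$ norm. It therefore lies in a fixed multiple of the variation ball of \cite{siegel}. The proof also applies to the Heaviside function, $s=0$. Together with Siegel's upper bound, this shows that the worst-case error of width-$m$ networks on that ball has exact order $m^{-\alpha_0}$, both in $L^2$ and in $L^\infty$.
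\end{remark}

\begin{remark}[Merely continuous targets]
Theorem~\ref{thm:upper} assumes more about $F$ than the density theorem of \cite{pacifico}, as any rate must. If only values and the uniform error matter, an elementary device covers every continuous target. The $(s+1)$-th finite difference $\zeta$ of $\sigma$ is continuous, nonzero and vanishes at infinity. Shift and scale it so that $\zeta(0)=\max|\zeta|=1$. In the proof of \cite{pacifico}, use the correction functions $\zeta(\lambda u\cdot(x-\bar x^{(l)}))$, with $u$ chosen so that the numbers $u\cdot\bar x^{(l)}$ are distinct. As $\lambda\to\infty$, their evaluation matrix tends to the identity and $\Lambda_K\to1$. So $(s+2)C$ extra neurons give exact values with at most three times the unconstrained error. However, $\lambda$ grows as the points approach each other, and this device gives no uniform bound on weights or derivatives.
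\end{remark}

\section{Planting fixed points at optimal width}\label{sec:planting}

\subsection{The trainable family}

When $\operatorname{rank}S=C$, the output matrices with prescribed values $Y\in\R^{n\times C}$ are exactly those of the form $YS^++W(I_m-SS^+)$ \cite[Proposition~1]{pacifico}. The network of Theorem~\ref{thm:upper} therefore belongs to the family trained in \cite{pacifico}. For the residual model $-x+A\sigma(Bx+b)+d$, apply the theorem to $F(x)+x-d$. By Lemma~\ref{lem:smooth}, this field has norm at most $\|F\|_{\mathcal B_s}+c(1+|d|)$.

For $m\ge nC$ the rate remains sharp when the target is required to vanish at the points. Take $F$ from Theorem~\ref{thm:lower}(i), for width $m+nC+1$ and $V'=3$. Theorem~\ref{thm:upper} gives $H_0\in\mathcal N_{nC+1}$ of cost at most $1$ with the same values as $F$. The field $(F-H_0)/2$ has norm less than $1$ and vanishes at the points. Its error against any $H\in\mathcal N_m$ of cost at most $1$ is half the error of $F$ against $H_0+2H$, hence at least $cm^{-\alpha_r}$.

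\subsection{Exclusion of spurious equilibria}

Uniform approximation with planted zeros does not prevent further zeros from appearing. The derivative bound of Theorem~\ref{thm:upper} does.

\begin{corollary}[Exact equilibria and linearizations]\label{cor:zeros}
Let $\sigma\in C^1$ have order $s\ge1$, and let $\|F\|_{\mathcal B_s}<V$. Suppose that the zero set of $F$ in $K$ is $\mathcal E=\{\bar x^{(1)},\dots,\bar x^{(C)}\}$, and that every $DF(\bar x^{(l)})$ is invertible. Put $\mu=\inf_{x\in K\setminus\mathcal E}|F(x)|/\operatorname{dist}(x,\mathcal E)$, which is positive. If $0<\eta<1$ and
\[
m>(n+n^2)C+c\,\big(V/(\eta\mu)\big)^{1/\alpha_1},
\]
then there is $H\in\mathcal N_m$ with $V_s(H)\le V$ and $\operatorname{rank}S=C$ such that
\[
|H(x)-F(x)|\le\eta\,|F(x)|\quad\text{on }K,\qquad DH=DF\quad\text{on }\mathcal E .
\]
In particular, $H$ and $F$ have the same equilibria in $K$ and the same linearization at each.
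\end{corollary}

\begin{proof}
Constrain the values and Jacobians on $\mathcal E$. By Theorem~\ref{thm:upper}, the difference $H-F$ is $\eta\mu$-Lipschitz on $K$ and vanishes on $\mathcal E$. Hence $|H(x)-F(x)|\le\eta\mu\operatorname{dist}(x,\mathcal E)\le\eta|F(x)|$.
\end{proof}

\subsection{A dimension-free bound}

The constant in Theorem~\ref{thm:upper} depends on $n$. In high dimension the following variant may be more useful. It needs no assumption on the order of $\sigma$.

\begin{corollary}[Lipschitz activations]\label{cor:free}
Let $\sigma$ be $\ell$-Lipschitz with $|\sigma(0)|\le\ell$. Let $F$ be a uniform limit on $K$ of networks with cost $V_1\le V'<V$. For any $C$ points of $K$ and any $m>nC$, there is $H\in\mathcal N_m$ with $V_1(H)\le V$ that agrees with $F$ at the points and satisfies
\[
\sup_K|F-H|\le\frac{c_0\,\ell\,V}{\sqrt{m-nC}},
\]
where $c_0$ is an absolute constant.
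\end{corollary}

\begin{proof}
Take $g_i$ as in \eqref{eq:atoms} with $s=1$, and put $f_y=\sum_iy_i\sqrt{t_i}\,g_i$ and $\tilde w_i=w_i/(1+|w_i|+|b_i|)$. For $x,x',v,v'\in K$,
\[
|v\cdot g_i(x)-v'\cdot g_i(x')|^2\le2\ell^2\big(|e_i\cdot(v-v')|^2+|\tilde w_i\cdot(x-x')|^2\big).
\]
For independent standard Gaussian vectors $y,y'$, the Sudakov--Fernique inequality gives
\[
\mathbb E\sup_K|f_y|\le\sqrt2\,\ell\,\Big(\mathbb E\Big|\sum_iy_i\sqrt{t_i}\,e_i\Big|+\mathbb E\Big|\sum_iy'_i\sqrt{t_i}\,\tilde w_i\Big|\Big)\le2\sqrt2\,\ell .
\]
So $\{y:\sup_K|f_y|\le6\ell\}$ has Gaussian measure at least $1/2$. Also $Z_t\subset\{f_y:|y|\le1\}$. For $d\ge2$, Lemma~\ref{lem:gauss} with $q=d/2$ covers $Z_t$ by $2^d$ uniform balls of radius $17\ell/\sqrt d$. For $d=1$ this is trivial, as $|g_i|\le\ell$. Now repeat the first two steps of the proof of Theorem~\ref{thm:upper} in the uniform norm.
\end{proof}

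\section{Conclusions}

On Barron classes, exact constraints and accuracy contribute additively to the width of a Neural-ODE. The total is of order $C+(V/\varepsilon)^{1/\alpha_r}$ for every placement of the points, and no growth of the weights is needed.

Three limitations remain. The results concern existence, and do not show that gradient descent finds these networks. The coefficient of $C$ is located only between $1/3$ and $n$. For smooth activations the accuracy lower bound assumes bounded cost, whereas for powers of ReLU it is unconditional.

\appendix

\section{A short vector on a low-dimensional face}\label{app:face}

For the cube, statements of the following kind are the partial colouring theorems of \cite{giannopoulos,rothvoss}. We need one for sections of the cube of arbitrarily large codimension, with a constant independent of that codimension.

\begin{lemma}\label{lem:face}
Let $P=-P\subset\R^d$ be a polytope of dimension $d\ge1$, let $\|\cdot\|$ be a seminorm, and let $\varepsilon>0$. If $P$ is covered by $2^d$ closed convex sets of diameter at most $2\varepsilon$, then some face of dimension $l=\lfloor d/2\rfloor$ contains a point $z$ with $\|z\|\le256\,\varepsilon$.
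\end{lemma}

\begin{proof}
One of the covering sets meets $P$ in a set $U$ of volume at least $2^{-d}\operatorname{vol}P$. The set $(U-U)/2$ lies in $P\cap\{\|x\|\le\varepsilon\}$, and by Brunn--Minkowski its volume is at least that of $U$. So a uniform random point $x\in P$ satisfies
\begin{equation}\label{eq:vol}
\Pr(\|x\|\le\varepsilon)\ge2^{-d}.
\end{equation}

Let $R$ be the minimum of the seminorm over all faces of dimension $l$. We may assume $R>\varepsilon$. On every face $G$, choose a minimizer $x_G$ of the seminorm. Each face is the union of the pyramids with apex $x_G$ over its facets, and their volumes add up. By induction, $P$ is subdivided, up to null sets, into the simplices with vertices $x_{G_0},\dots,x_{G_d}$. Here $G_0\subset\dots\subset G_d=P$ runs over the complete flags of faces, and degenerate simplices are discarded. Conditionally on the simplex,
\[
x=\sum_{i=0}^d\lambda_ix_{G_i},
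\]
where $\lambda$ is uniform on the standard simplex.

Put $\delta_i=\|x_{G_i}\|$, $\Lambda_j=\sum_{i\le j}\lambda_i$ and $u_j=\varepsilon+\sum_{i>j}\lambda_i\delta_i$. Suppose $\|x\|\le\varepsilon$. The vector $\sum_{i\le j}\lambda_ix_{G_i}$ lies in $\Lambda_jG_j$ and has seminorm at most $u_j$. Hence $\Lambda_j\delta_j\le u_j$, and
\[
u_{j-1}\Lambda_{j-1}=(u_j+\lambda_j\delta_j)(\Lambda_j-\lambda_j)\le u_j\Big(1+\frac{\lambda_j}{\Lambda_j}\Big)(\Lambda_j-\lambda_j)\le u_j\Lambda_j .
\]
Since $u_d\Lambda_d=\varepsilon$, we obtain $\Lambda_l^2R\le\Lambda_l^2\delta_l\le u_l\Lambda_l\le\varepsilon$.

The variable $\Lambda_l$ is distributed as the $(l+1)$-th smallest of $d$ independent uniform variables on $[0,1]$. Therefore
\[
\Pr(\|x\|\le\varepsilon)\le\Pr\big(\Lambda_l\le\sqrt{\varepsilon/R}\big)\le\binom d{l+1}(\varepsilon/R)^{(l+1)/2}\le2^d(\varepsilon/R)^{d/4}.
\]
Comparison with \eqref{eq:vol} gives $R\le256\,\varepsilon$.
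\end{proof}

\section{Covering estimates}\label{app:cover}

Let $\gamma_M$ be the standard Gaussian measure on $\R^M$. The first lemma is an argument of Kuelbs and Li \cite{kuelbsli}.

\begin{lemma}\label{lem:gauss}
Let $G\subset\R^M$ be closed, convex and symmetric, with $\gamma_M(G)>0$. For every $q>0$, the Euclidean unit ball is covered by at most $e^{q/2}/\gamma_M(G)$ translates of $2q^{-1/2}G$.
\end{lemma}

\begin{proof}
Symmetry and Jensen's inequality give $\gamma_M(G+h)\ge e^{-|h|^2/2}\gamma_M(G)$. So a family of disjoint sets $G+\sqrt q\,y_j$ with $|y_j|\le1$ has at most $e^{q/2}/\gamma_M(G)$ members. If the family is maximal, every $y$ in the unit ball satisfies $\sqrt q\,(y-y_j)\in2G$ for some $j$.
\end{proof}

The next proof adapts the nets and Taylor expansions of \cite{matousek,siegel}. Averaging over $\nu$, as Li \cite{li} does for bands on the sphere, extends them to general activations.

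\begin{lemma}\label{lem:cover}
Let $\sigma$ have order $s$, let $g_1,\dots,g_M$ be as in \eqref{eq:atoms}, and let $t$ be a probability vector. For every $d\ge1$, the set $Z_t$ is covered by $2^d$ translates of
\[
\{f:\ \|D^rf\|_\infty\le c\,d^{-\alpha_r}\text{ for }r=0,\dots,s\}.
\]
\end{lemma}

\begin{proof}
Use the right-continuous version of $\sigma^{(s)}$, and define the derivatives of each $g_i$ everywhere by the chain rule. Since $|\sigma^{(j)}(\tau)|\le c(1+|\tau|)^{s-j}$ for $j\le s$, these derivatives are bounded by $c$ on $K$, up to order $s$. Put $f_y=\sum_iy_i\sqrt{t_i}\,g_i$, so that $Z_t\subset\{f_y:|y|\le1\}$.

\emph{Nets.} Let $I_i(x,x')$ be the interval between $w_i\cdot x+b_i$ and $w_i\cdot x'+b_i$, open on the left and closed on the right. Define
\[
\rho(x,x')=|x-x'|+\sum_it_i\,|\nu|\big(I_i(x,x')\big),\qquad\mathcal H_x=\{(w,b):w\cdot x+b\ge0\}.
\]
Then $\rho(x,x')=\pi(\mathcal H_x\triangle\mathcal H_{x'})$ for a measure $\pi$ of mass at most $c$. Namely, $\pi$ is the sum of a multiple of the uniform measure on $\Sp\times[-1,1]$ and the image of $t\otimes|\nu|$ under $(i,v)\mapsto(w_i,b_i-v)$.

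The family $\{\mathcal H_x\}$ has VC dimension at most $n$. By Haussler's packing theorem \cite{haussler}, a subfamily that is $\delta$-separated with respect to a probability measure has at most $(c/\delta)^n$ members, for $0<\delta\le1$. Hence, for $j\ge0$, there are sets $\mathcal P_j\subset K$ with $|\mathcal P_j|\le c2^{jn}$ such that every point of $K$ is within $\rho$-distance $2^{-j}$ of $\mathcal P_j$.

\emph{Taylor remainders.} Let $T_xf$ be the Taylor polynomial of degree $s$ at $x$. For $|\beta|\le s$, the one-dimensional Taylor formula gives
\[
|\partial^\beta(g_i-T_xg_i)(x')|\le|x-x'|^{s-|\beta|}\,|\nu|\big(I_i(x,x')\big).
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:taylor}
|\partial^\beta(f_y-T_xf_y)(x')|\le c\,|y|\,\rho(x,x')^{s-|\beta|+1/2}.
\end{equation}
For $x\in\mathcal P_j$ with $j\ge1$, choose a parent $x^*\in\mathcal P_{j-1}$ with $\rho(x,x^*)\le2^{1-j}$, and set $\Delta_{j,x}=T_x-T_{x^*}$. For $j=0$ set $\Delta_{0,x}=T_x$. Call \emph{functionals of level $j$} the components of the maps
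\[
y\longmapsto2^{j(s-|\beta|+1/2)}\,\partial^\beta(\Delta_{j,x}f_y)(x),\qquad x\in\mathcal P_j,\quad|\beta|\le s .
\]
There are at most $c2^{jn}$ of them. Each has norm at most $c$, by \eqref{eq:taylor} for $j\ge1$ and by the bound on the derivatives for $j=0$.

\emph{A set of large Gaussian measure.} Fix an integer $J\ge0$ and put $q=2^{Jn}$. Let $\tau_j=2^{(j-J)(s+1)}$ for $j\le J$ and $\tau_j=2^{(j-J)/4}$ for $j>J$. Let $G$ be the set of $y$ at which, for every $j$, all functionals of level $j$ have modulus at most $\tau_j$. By \v Sid\'ak's inequality \cite{sidak}, the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Thus
\[
-\log\gamma_M(G)\le c\sum_{j\le J}2^{jn}(1+J-j)+c\sum_{j>J}2^{jn}e^{-\tau_j^2/c}\le cq .
\]

Let $y\in G$ and $x\in K$. Choose $x_h\in\mathcal P_h$ with $\rho(x,x_h)\le2^{-h}$, and let $x_{h-1},\dots,x_0$ be its successive parents. Then $|x-x_j|\le2^{1-j}$ and
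\[
f_y=(f_y-T_{x_h}f_y)+\sum_{j=0}^h\Delta_{j,x_j}f_y .
\]
Expand the $j$-th polynomial around $x_j$ and evaluate its derivatives at $x$. The contribution of the first term tends to zero as $h\to\infty$, by \eqref{eq:taylor}. For $|\beta|=r$ this yields
\[
|\partial^\beta f_y(x)|\le c\sum_{j\ge0}\tau_j2^{-j(s-r+1/2)}\le c\,2^{-J(s-r+1/2)}=c\,q^{1/2-\alpha_r}.
\]
By Lemma~\ref{lem:gauss}, $Z_t$ is covered by $e^{cq}$ translates of $\{f:\|D^rf\|_\infty\le cq^{-\alpha_r}\text{ for all }r\le s\}$. Take the largest $J$ with $e^{cq}\le2^d$. If there is none, then $d\le c$ and a single translate suffices.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}(i)}\label{app:lower}

We construct a test function that correlates with a fixed target but not with the given network. Step~1 uses the classical ridge decomposition of polynomials on the ball \cite{petrushev}. Step~2 follows the idea, familiar from lower bounds for cubature, of a nonnegative function vanishing at the nodes.

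Put $p=s-r$ and $\gamma=p+(n+1)/2=n\alpha_r$, so that $\gamma\ge1$. Let $R^a_j$ be the orthogonal polynomials for the weight $(1-b^2)^a$ on $[-1,1]$, normalized by $R_j^a(1)=1$. Rodrigues' formula gives
\begin{equation}\label{eq:rod}
\int_b^1(1-\tau^2)^aR^a_j(\tau)\,d\tau=\frac{(1-b^2)^{a+1}R^{a+1}_{j-1}(b)}{2(a+1)},\qquad j\ge1 .
\end{equation}
For $a\ge0$, the orthonormal polynomials $Q_j^a$ satisfy \cite[Section~4.3, Theorems~7.32.2 and~8.21.8]{szego}
\begin{gather}
Q^a_j(1)\asymp j^{a+1/2},\qquad|Q^a_j(\cos\phi)|\le c\,(\sin\phi)^{-a-1/2},\label{eq:bound}\\
(\sin\phi)^{a+1/2}Q^a_j(\cos\phi)=\sqrt{2/\pi}\,\cos\big((j+a+\tfrac12)\phi-(a+\tfrac12)\tfrac\pi2\big)+O(1/j).\label{eq:darboux}
\end{gather}
The last formula holds uniformly on compact subsets of $(0,\pi)$.

We use two integers, to be fixed at the end: an even $T\ge2$, and $J\ge2T$ with $J\equiv p+1\pmod2$. Write $Q_j=Q_j^\gamma$. Define $\chi(b)=(1-b^2)^\gamma Q_J(b)$ on $[-1,1]$ and $\chi=0$ elsewhere, and let $\Xi(b)=\int_{-\infty}^b\chi$. By \eqref{eq:rod} and \eqref{eq:bound}, $\Xi$ is supported in $[-1,1]$, and on that interval
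\begin{equation}\label{eq:chi}
|\chi(b)|\le c\,(1-b^2)^{1/4},\qquad|\Xi(b)|\le cJ^{-1}(1-b^2)^{1/2}.
\end{equation}
The measure $du$ on $\Sp$ is normalized, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(K)$.

\paragraph{Step 1: test functions.}
Let $q(u,b)$ be a polynomial of degree at most $T$ in each of $u$ and $b$. Suppose that $|q|\le1$ and $q(-u,-b)=q(u,b)$ on $\Sp\times[-1,1]$. We claim that there is a polynomial $\psi$, orthogonal to all polynomials of degree at most $p$, with
\begin{equation}\label{eq:psi}
\|\psi\|_{L^2(K)}\le cJ^\gamma,\qquad\Big\langle\psi,\frac{(u\cdot x-b)_+^p}{p!}\Big\rangle=\chi(b)\,q(u,b)\quad(u\in\Sp,\ b\in\R).
\end{equation}

Let $\mathcal V_l$ be the space of polynomials of degree at most $l$ that are orthogonal to those of lower degree. Its elements have the parity of $l$. For $P\in\mathcal V_l$, the polynomial $x\cdot\nabla P-lP$ has degree less than $l$. The divergence theorem applied to $xP^2$ therefore gives
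\[
\int_{\partial K}P^2=(2l+n)\int_KP^2 .
\]
Counting dimensions, restriction to the sphere maps $\mathcal V_l$ bijectively onto the restrictions of the homogeneous polynomials of degree $l$.

The mean of $P$ over the slice $K\cap\{u\cdot x=\tau\}$ is a polynomial in $\tau$ of degree at most $l$. It is orthogonal to lower degrees for the weight $(1-\tau^2)^{(n-1)/2}$, and it equals $P(u)$ at $\tau=1$. So it is $P(u)R_l^{(n-1)/2}(\tau)$. For $l=j+p+1$ with $j\ge1$, applying \eqref{eq:rod} $p+1$ times gives
\[
\Big\langle P,\frac{(u\cdot x-b)_+^p}{p!}\Big\rangle=\mu_j\,P(u)\,(1-b^2)^\gamma Q_j(b),\qquad\mu_j\asymp j^{-\gamma-1/2},
\]
for $|b|\le1$. For $|b|>1$ the left side is zero.

Now expand $Q_J(b)q(u,b)=\sum_{|j-J|\le T}G_j(u)Q_j(b)$. Then $\sum_j\int G_j^2\,du\le1$. Each $G_j$ has degree at most $T\le j$, and on the sphere it has the parity of $J+j$, which is that of $j+p+1$. Hence $G_j=\mu_jP_j$ on the sphere for some $P_j\in\mathcal V_{j+p+1}$. The sum $\psi=\sum_jP_j$ satisfies the identity in \eqref{eq:psi}, and
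\[
\|\psi\|_{L^2(K)}^2\le c\sum_j\frac{1}{j\mu_j^2}\int G_j^2\,du\le cJ^{2\gamma}.
\]
This proves the claim.

Consider a neuron $\sigma(\lambda(u\cdot x-b))$ with $\lambda>0$ and $|u|=1$. On $(-1,1)$, the function $\tau\mapsto\lambda^r\sigma^{(r)}(\lambda(\tau-b))$ differs by a polynomial of degree at most $p$ from
\[
\lambda^s\int_{|b+v/\lambda|<1}\frac{(\tau-b-v/\lambda)_+^p}{p!}\,d\nu(v).
\]
With $u_1$ denoting the first coordinate of $u$, it follows that
\begin{equation}\label{eq:pair}
\big\langle\psi,\partial_1^r[\sigma(\lambda(u\cdot x-b))]\big\rangle=\lambda^su_1^r\int\chi(b+v/\lambda)\,q(u,b+v/\lambda)\,d\nu(v).
\end{equation}

\paragraph{Step 2: a polynomial vanishing at the neurons.}
Let $H\in\mathcal N_m$. Up to an additive constant, which $\psi$ annihilates, its first component is
\[
H_1(x)=\sum_ia_i\,\sigma\big(\lambda_i(u^{(i)}\cdot x-b_i)\big),\qquad\lambda_i>0,\quad|u^{(i)}|=1,\quad\sum_i|a_i|\lambda_i^s\le V_s(H),
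\]
with at most $m$ terms. Let $\cos\phi_i$, with $\phi_i\in[0,\pi]$, be the point of $[-1,1]$ nearest to $b_i$.

On $\Sp\times\R/2\pi\mathbb Z$, with its uniform probability measure, let $\mathcal W$ be the span of the products of a polynomial in $u$ and a trigonometric polynomial in $\phi$, both of degree at most $T/2$. Its dimension $M$ is at least $T^n/c$. The space is invariant under a transitive group of isometries, so the squares of any orthonormal basis sum to the constant $M$.

Let $\mathcal W_0\subset\mathcal W$ consist of the functions that vanish at the points $(u^{(i)},\pm\phi_i)$ and $(-u^{(i)},\pi\pm\phi_i)$. Its codimension is at most $4m$. Define $q$ as $1/M$ times the sum of the squares of an orthonormal basis of $\mathcal W_0$. This function does not depend on the basis, so it is invariant under $\phi\mapsto-\phi$ and $(u,\phi)\mapsto(-u,\phi+\pi)$. In the variables $u$ and $b=\cos\phi$ it is therefore a polynomial as in Step~1. Moreover,
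\begin{equation}\label{eq:q}
0\le q\le1,\qquad q(u^{(i)},\cos\phi_i)=0,\qquad\operatorname{mean}(1-q)\le\frac{cm}{T^n},\qquad|\partial_\phi q|\le T,
\end{equation}
where the last bound is Bernstein's inequality. Let $\psi$ be the corresponding test function. Below, $o(1)$ denotes a quantity that tends to zero as $J/T\to\infty$, uniformly in $T$, $m$ and $H$.

\paragraph{Step 3: the network has small correlation.}
For type (P), $\nu=s!\,\delta_0$ and $\chi(b_i)q(u^{(i)},b_i)=0$. By \eqref{eq:pair}, $\langle\psi,\partial_1^rH_1\rangle=0$, whatever the weights.

For type (S), write $d\nu=\varphi\,dv$, with $\varphi$ and $\varphi'$ integrable. We estimate the integral in \eqref{eq:pair} for the $i$-th neuron in two cases.

Suppose $\lambda_i\ge\sqrt{TJ}$. For $b=\cos\phi$ with $\phi\in[0,\pi]$, we have
\[
|\phi-\phi_i|\sin\phi\le\pi|b-\cos\phi_i|\le\pi|b-b_i| .
\]
Using $q\le q^{1/2}$, \eqref{eq:chi} and \eqref{eq:q}, we get $|\chi(b)q(u^{(i)},b)|\le c\min(1,T|b-b_i|)^{1/2}$. So the integral is at most
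\[
c\int\min\big(1,|v|\sqrt{T/J}\big)^{1/2}|\varphi(v)|\,dv=o(1).
\]

Suppose $\lambda_i<\sqrt{TJ}$. Write $\chi q=\partial_b(\Xi q)-\Xi\,\partial_bq$. By \eqref{eq:chi} and \eqref{eq:q}, $|\Xi q|\le c/J$ and $|\Xi\,\partial_bq|\le cT/J$. Integrating the first term by parts bounds the integral by $c(\lambda_i+T)/J=o(1)$.

Summing over the neurons gives $|\langle\psi,\partial_1^rH_1\rangle|\le V'\cdot o(1)$ for type (S).

\paragraph{Step 4: the target has large correlation.}
Fix $\xi>0$ such that $\hat\nu(\xi)=\int e^{-i\xi v}d\nu(v)\ne0$. Put $\lambda=J/\xi$ and
\[
y(b)=\int\chi(b+v/\lambda)\,d\nu(v),\qquad f(x)=\lambda^{-s}\int_{\Sp}\int_{-1/2}^{1/2}u_1^r\,y(b)\,\sigma(\lambda(u\cdot x-b))\,db\,du .
\]
The function $f$ depends on $J$ but not on $H$. Since $|y|\le c$, it is an integral of neurons of total cost at most $c$, once $\lambda\ge1$.

For $b=\cos\phi\in[-\frac12,\frac12]$ and bounded $v$, we have $\arccos(b+v/\lambda)=\phi-v\xi/(J\sin\phi)+O(J^{-2})$. Large $|v|$ contribute little to $y$, because $\chi$ is bounded and $\nu$ is finite. So \eqref{eq:darboux} gives, uniformly on this interval,
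\[
y(\cos\phi)=\sqrt{2/\pi}\,(\sin\phi)^{\gamma-1/2}\operatorname{Re}\Big[e^{i(J+\gamma+1/2)\phi-i(\gamma+1/2)\pi/2}\,\hat\nu(\xi/\sin\phi)\Big]+o(1).
\]
The factor $\hat\nu(\xi/\sin\phi)$ is continuous and nonzero near $\phi=\pi/2$. By the Riemann--Lebesgue lemma, there is a constant $c_1>0$ such that
\[
\int_{\Sp}\int_{-1/2}^{1/2}u_1^{2r}y(b)^2\,db\,du\ge c_1\qquad\text{for all large }J .
\]

For $|b|\le1/2$ and $|b'|\le1$, \eqref{eq:q} gives $|q(u,b')-q(u,b)|\le c\min(1,T|b'-b|)$. We may thus replace $q(u,b+v/\lambda)$ by $q(u,b)$ in \eqref{eq:pair}, with an error $o(1)$ in the integral. Using the bound on the mean of $1-q$, we obtain
\[
\langle\psi,\partial_1^rf\rangle=\int_{\Sp}\int_{-1/2}^{1/2}u_1^{2r}y(b)^2q(u,b)\,db\,du+o(1)\ge c_1-\frac{cm}{T^n}-o(1).
\]

\paragraph{Step 5: conclusion.}
Take the least even $T\ge2$ with $cm/T^n\le c_1/4$. Then take the least admissible $J\ge\Lambda T$, where the constant $\Lambda$ is large enough that $\lambda\ge1$, the bound $c_1$ applies, and the $o(1)$ terms of Steps~3 and~4 total at most $c_1/4$. For type (S), $\Lambda$ depends also on $V'$. Then $J\le cm^{1/n}$ and $\langle\psi,\partial_1^r(f-H_1)\rangle\ge c_1/2$. By \eqref{eq:psi},
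\[
\|\partial_1^r(f-H_1)\|_{L^2(K)}\ge\frac{c_1}{2\|\psi\|_{L^2(K)}}\ge c\,m^{-\gamma/n}=c\,m^{-\alpha_r}
\]
for every admissible $H$.

Finally, $f$ is a Bochner integral in $W^{s,2}(K)$, hence a limit in that space of finite networks of cost at most a constant $c_2$. Choose one, $\tilde f$, whose distance from $f$ is less than half the lower bound. Then $F=(\tilde f,0,\dots,0)/(2c_2)$ has norm less than $1$ and satisfies the assertion, provided that for type (S) the argument is run with $2c_2V'$ in place of $V'$. \qed

\section{Smooth fields have finite Barron norm}

This lemma is an application of the standard wavelet representation of ridge functions; compare \cite{candes}.

\begin{lemma}\label{lem:smooth}
If $\sigma$ has order $s$, then $\|F\|_{\mathcal B_s}\le c\,\|F\|_{C^{s+n+3}(K)}$.
\end{lemma}

\begin{proof}
Extend $F$ to a periodic field on a larger cube. Its Fourier coefficients satisfy $\sum_\omega|\hat F_\omega|(1+|\omega|)^{s+2}\le c\|F\|_{C^{s+n+3}}$. So it suffices to bound the norm of $e\,f(u\cdot x)$ by $c\|f\|_{C^{s+2}}$, where $|e|=|u|=1$ and $f\in C^{s+2}(\R)$ is supported in $[-2,2]$.

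Choose a real Schwartz function $\eta_0$ whose Fourier transform is compactly supported away from $0$ and satisfies $\int_0^\infty\hat\nu(\xi)\hat\eta_0(\xi)\,d\xi/\xi=1$. Put $\eta=\eta_0^{(s+1)}$ and $h_\lambda=f*(\lambda\eta(\lambda\,\cdot))$. Since $\eta*\sigma=\eta_0*\nu$, Fourier inversion gives
\[
f(\tau)=\int_0^\infty\int_\R h_\lambda(b)\,\sigma(\lambda(\tau-b))\,db\,d\lambda .
\]
The function $\eta$ is also the $(s+2)$-th derivative of a Schwartz function. For $\lambda\ge1$ we move these derivatives onto $f$, and for $\lambda\le1$ we estimate directly. This gives
\[
\int_\R|h_\lambda(b)|\,(1+\lambda+\lambda|b|)^s\,db\le c\min(1,\lambda^{-2})\,\|f\|_{C^{s+2}} .
\]
So the representation has total cost at most $c\|f\|_{C^{s+2}}$, and it can be truncated to a compact rectangle in $(\lambda,b)$ with arbitrarily small error in $W^{s,\infty}$. On such a rectangle, the integrand and its first $s$ derivatives in $\tau$ have bounded variation in each of $\lambda$ and $b$, uniformly in the other variables. The Riemann sums, which are networks, therefore converge in $W^{s,\infty}(K)$, and their costs converge to that of the truncated integral.
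\end{proof}

\end{document}
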